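\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Thm}{Theorem}

\newcommand{\WL}{\operatorname{WL}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\Wie}{\operatorname{W}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ve}{\varepsilon}
\newcommand{\toh}{\stackrel{\mathrm h}{\longrightarrow}}
\newcommand{\tov}{\stackrel{\mathrm v}{\longrightarrow}}
\numberwithin{equation}{section}

\title[Stabilization of Wieland gyration]{The stabilization time of Wieland gyration and the reduction to stable triangular fully packed loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
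Beil, Fischer and Nadeau proved that a triangular fully packed loop configuration (TFPL) of size $N$ is stable after $2N-1$ Wieland gyrations. We show that $N$ gyrations suffice, and that $N$ is optimal for every bottom boundary with at least one inversion. We then express the number of TFPLs with any given boundary linearly in terms of numbers of stable TFPLs, which had been done for excess at most $2$. The same method yields an explicit formula for all TFPL numbers and a proof of a conjecture of Zinn-Justin.
\end{abstract}

\maketitle

\section*{Introduction}

Triangular fully packed loop configurations (TFPLs) go back to the work of Caselli, Krattenthaler, Lass and Nadeau~\cite{CKLN} on fully packed loops with many nested arches. The boundary of a TFPL is a triple $(u,v;w)$ of binary words, or of Young diagrams, and its \emph{excess} is $|\lambda(w)|-|\lambda(u)|-|\lambda(v)|$. In excess $0$ the configurations are counted by Littlewood--Richardson coefficients~\cite{Nadeau,FN}, and excess $1$ was treated in~\cite{FN}.

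Beil, Fischer and Nadeau~\cite{BFN} adapted Wieland's gyration~\cite{Wieland} to TFPLs. Their main theorem says that $2N-1$ applications of the resulting map $\WL$, also known as Wieland drift, turn any TFPL of size $N$ into a \emph{stable} one, that is, a fixed point. They proposed to count arbitrary TFPLs through linear relations with the stable ones. Beil~\cite{Beil} found such a relation for excess at most $2$. We know of no later improvement of either result.\medskip

This article settles both questions. Theorem~\ref{thm:time} replaces $2N-1$ by $N$ and shows that $N$ is attained for every $w$ with $\lambda(w)\neq\emptyset$. The proof in~\cite{BFN} follows the columns of certain edges, the \emph{drifters}. We label the drifters by a version of the six-vertex height function instead. The labels lie between $1$ and $N$, and each gyration increases the smallest one.

Theorem~\ref{thm:stable} gives the relation with stable TFPLs in arbitrary excess. Its coefficients are explicit rational numbers, and its proof, unlike Beil's, is not bijective. Theorem~\ref{thm:formula} computes the TFPL numbers themselves. It implies the formula conjectured by Zinn-Justin~\cite{ZJ} for Dyck words.

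For these two theorems we follow the strategy that Knutson and Zinn-Justin use for puzzles~\cite{KZJ}: introduce spectral parameters, derive an exchange relation from the Yang--Baxter equation, and evaluate one frozen triangle. Our model for stable TFPLs is essentially a specialization of their loop model, which comes from~\cite{Res}. For the integrability of fully packed loops on the square lattice see~\cite{JZJ}. The new point is that one construction, with a parameter $\ve\in\{0,1\}$ that allows or forbids drifters, covers both kinds of TFPLs, and that for $\ve=1$ the left and right boundaries contribute determinants. Our contour integrals are modelled on those of~\cite{DFZJ}.\medskip

Section~\ref{sec:def} collects the definitions and states the three theorems. Theorem~\ref{thm:time} is proven in Section~\ref{sec:time}. The vertex model is built in Section~\ref{sec:model} and solved in Section~\ref{sec:solve}. Section~\ref{sec:appl} is devoted to applications.

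\section{Definitions and main results}\label{sec:def}

\subsection{Triangular fully packed loop configurations}
Let $G^N$ be the subgraph of the square grid induced by the points $(x,y)$ with $0\le y\le N-1$ and $y\le x\le 2N-y$, with a vertical \emph{external} edge added below each vertex of the bottom row. For $1\le i\le N$ put $L_i=(i-1,i-1)$, $R_i=(N+i,N-i)$ and $B_i=(2i-1,0)$. Let $\mathcal L^N=\{L_1,\dots,L_N\}$ and $\mathcal R^N=\{R_1,\dots,R_N\}$.

\begin{Def}[\cite{FN}]
A \emph{TFPL} of size $N$ is a subgraph of $G^N$ whose external edges are those at $B_1,\dots,B_N$, in which the vertices of $\mathcal L^N\cup\mathcal R^N$ have degree at most $1$ and all others degree $2$, and in which no path joins two vertices of $\mathcal L^N$ or two vertices of $\mathcal R^N$.

Its \emph{boundary} $(u,v;w)$ consists of three binary words: $u_i=\deg L_i$, $v_i=1-\deg R_i$, and $w_i=1$ exactly if $B_i$ is joined to $\mathcal L^N$ or to some $B_j$ with $j<i$.
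\end{Def}

For a binary word $\sigma$ with $k$ zeros, let $\sigma(1)<\dots<\sigma(k)$ be their positions, and let $\lambda(\sigma)$ be the Young diagram with row lengths $\sigma(m)-m$. We write $\sigma\toh\tau$ (\emph{resp.} $\sigma\tov\tau$) if $\tau$ is a rearrangement of $\sigma$ and $\lambda(\tau)/\lambda(\sigma)$ is a horizontal (\emph{resp.} vertical) strip. This means that each one moves at most one step to the left (\emph{resp.} each zero moves at most one step to the right). The word $\sigma^*$ is obtained by reversing $\sigma$ and exchanging $0$ and $1$.

The \emph{arches} of $w$ are the pairs $i<j$ that are matched when $0$ and $1$ are read as opening and closing parentheses. By planarity, they are the pairs for which $B_i$ and $B_j$ are joined in a TFPL with bottom boundary $w$.

\subsection{Wieland gyration}
We denote by $[i,j]$ the unit square with top left corner $(i+j-2,j-i)$. The squares with $1\le i\le j\le N$ are the \emph{odd cells}; the cells $[i,i]$ are external and have no bottom side. A \emph{drifter} of a TFPL is an occupied vertical edge whose upper end has even coordinate sum. It is thus the left side of a square $[i,j]$ with $1\le i<j\le N+1$.

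The local operation $\Wie$ fixes a cell whose occupied sides are exactly two opposite ones, and complements the set of occupied sides of any other cell. Let $f$ have boundary $(u,v;w)$ and let $u^-\toh u$. The TFPL $\WL_{u^-}(f)$ is constructed as follows~\cite{BFN}. Add a vertex $L_i'$ to the left of each $L_i$. If the $m$-th one has position $i$ in $u^-$ and position $j\in\{i-1,i\}$ in $u$, join $L_i'$ to $L_j$. Then apply $\Wie$ to all odd cells, delete $\mathcal R^N$, and translate by $(1,0)$. We put $\WL(f)=\WL_u(f)$. The maps $\WR_{v^-}$ and $\WR$ are the mirror images of these.

A TFPL is \emph{stable} if it is fixed by $\WL$. Let $t_{u,v}^w$ be the number of TFPLs with boundary $(u,v;w)$ and $s_{u,v}^w$ the number of stable ones. We will use the following known facts.

\begin{Prop}\label{prop:known}
Let $f$ be a TFPL with boundary $(u,v;w)$.
\begin{enumerate}
\item The three words have equally many zeros, and $\lambda(u),\lambda(v)\subseteq\lambda(w)$ \textup{\cite[Theorem~1]{BFN}}.
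\item $\WL_{u^-}(f)$ is a TFPL with boundary $(u^-,v^+;w)$, where $v^+$ arises from $v$ by moving one step to the right each zero $v_i$ for which $R_i$ lies on a drifter. Moreover $\WR_v(\WL_{u^-}(f))=f$ \textup{\cite[Propositions~2.2, 2.4, Theorem~2]{BFN}}.
\item $f$ is stable if and only if it is fixed by $\WR$, and if and only if it has no drifter \textup{\cite[Theorems~2, 4]{BFN}}.
\item The number of drifters of $f$ is at most its excess \textup{\cite[Theorem~4.3]{FN}}.
\end{enumerate}
Furthermore, for words of equal length with equally many zeros and excess $0$, the number $t_{u,v}^w$ is the Littlewood--Richardson coefficient $c_{\lambda(u),\lambda(v)}^{\lambda(w)}$ \textup{\cite[Section~5]{FN}}.
\end{Prop}

\subsection{Main results}

\begin{Thm}\label{thm:time}
For every TFPL $f$ of size $N$, the TFPL $\WL^N(f)$ is stable. For every word $w$ of length $N$ with $\lambda(w)\ne\emptyset$ there is a TFPL $f$ with bottom boundary $w$ such that $\WL^{N-1}(f)$ is not stable. Both statements are also true for $\WR$.
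\end{Thm}

If $\lambda(w)=\emptyset$, then $f$ has excess $0$ and is already stable. So the maximal stabilization time is determined for every $w$.

For a word $\sigma$ with $k$ zeros, let $[Y^{\sigma-1}]$ extract the coefficient of $\prod_mY_m^{\sigma(m)-1}$ from a power series in $Y=(Y_1,\dots,Y_k)$. For two such words define
\begin{equation}\label{eq:gamma}
\gamma_{\sigma,\tau}=[Y^{\tau-1}]\ \det\bigl(Y_m^{\sigma(n)-1}\bigr)\prod_{m=1}^k(1+Y_m)^{\frac{k+1}2}\prod_{m<n}\left(\frac{1+Y_n+Y_mY_n}{1+Y_m+Y_mY_n}\right)^{1/2}.
\end{equation}
The determinant is multiplied by a series with constant term $1$. Hence $\gamma_{\sigma,\sigma}=1$, and $\gamma_{\sigma,\tau}=0$ unless $\lambda(\sigma)\subseteq\lambda(\tau)$. In the next two theorems, $u,v,w,\sigma,u^+,v^+$ are words of length $N$ with $k$ zeros.

\begin{Thm}\label{thm:stable}
For all $u,v,w$,
\[
t_{u,v}^w=\sum_{u^+,\,v^+}\gamma_{u^*,(u^+)^*}\ \gamma_{v,v^+}\ s_{u^+,v^+}^w .
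\]
\end{Thm}

Let $q=e^{\mathrm i\pi/3}$. Put $M_{\sigma,w}=q^{-p}$ if $\sigma$ arises from $w$ by exchanging the two letters at the ends of $p$ of its arches, and $M_{\sigma,w}=0$ otherwise. Matrices of this kind relate oriented and ordinary TFPLs in~\cite[Section~2]{FN}. The matrix $M$ is unitriangular for the inclusion of diagrams, and therefore invertible. As in~\cite{ZJ}, write
\[
\langle F\rangle_\sigma=[Y^{\sigma-1}]\ F\prod_{m<n}(Y_n-Y_m)(1+Y_n+Y_mY_n).
\]
Let $s_\lambda$ be the Schur polynomial in $k$ variables and let $\tilde Y_m=Y_m/(1+Y_m)$.

\begin{Thm}\label{thm:formula}
For all $u,v,\sigma$,
\[
\sum_wM_{\sigma,w}\,t_{u,v}^w=\Bigl\langle s_{\lambda(u)}(\tilde Y)\,s_{\lambda(v)}(Y)\prod_{m=1}^k(1+Y_m)^{N-k+1}(1+q^{-1}Y_m)\Bigr\rangle_\sigma .
\]
\end{Thm}

For example, $u=0011$, $v=0110$ and $\sigma=1100$ give $t_{u,v}^{1100}+q^{-1}t_{u,v}^{1010}=3+3q^{-1}$. This agrees with the value $t_{u,v}^{1100}=3$ in~\cite{Beil}.

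\section{The stabilization time}\label{sec:time}

\subsection{Labels of drifters}
Fix a TFPL $f$. Let $l_{ij},t_{ij},r_{ij},d_{ij}\in\{0,1\}$ indicate whether the left, top, right and bottom side of $[i,j]$ belongs to $f$. Then $l_{ii}=0$ and $r_{ii}=1$ for $i\le N$. The degree conditions at the two right corners of $[i,j]$ read
\begin{align}
t_{ij}+r_{ij}+l_{i,j+1}+d_{i,j+1}&=2&&(i\le j\le N),\label{eq:deg1}\\
r_{ij}+d_{ij}+l_{i+1,j}+t_{i+1,j}&=2&&(i<j\le N).\label{eq:deg2}
\end{align}
Define $h_{ij}$ for $1\le i\le j\le N+1$ by
\begin{equation}\label{eq:h1}
h_{ii}=i,\qquad h_{i,j+1}=h_{ij}+l_{ij}+t_{ij}.
\end{equation}
If $l_{ij}=1$, we say that $f$ has a drifter at $[i,j]$ with \emph{label} $h_{ij}$.

\begin{Lemma}\label{lem:range}
For $i<j\le N+1$ we have
\begin{equation}\label{eq:h2}
h_{i+1,j}=h_{ij}+l_{ij}+d_{ij}.
\end{equation}
All labels belong to $\{1,\dots,N\}$.
\end{Lemma}

\begin{proof}
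For $j=i+1$ we have $h_{i+1,j}-h_{ij}=1-t_{ii}$, which is $l_{ij}+d_{ij}$ by~\eqref{eq:deg1}. If~\eqref{eq:h2} holds for some $j\le N$, then~\eqref{eq:h1}, \eqref{eq:deg2} and~\eqref{eq:deg1} give
\[
h_{i+1,j+1}-h_{i,j+1}=(l_{ij}+d_{ij})+(2-r_{ij}-d_{ij})-(l_{ij}+t_{ij})=l_{i,j+1}+d_{i,j+1}.
\]
This proves~\eqref{eq:h2}, so $h$ is weakly increasing in both indices. For a drifter at $[i,j]$ it follows that $1\le h_{ij}<h_{i+1,j}\le h_{N+1,N+1}=N+1$.
\end{proof}

In the rest of this subsection, primes refer to $f'=\WL(f)$.

\begin{Lemma}\label{lem:evolution}
We have $h'_{ij}=h_{ij}-l'_{ij}$ for all $1\le i\le j\le N+1$.
\end{Lemma}

\begin{proof}
If a corner of a cell meets $p$ occupied sides, then it meets $2-p$ of them after $\Wie$ is applied. The translation takes the top left corner of the odd cell $[i,j]$ to its top right corner. In $f'$ this vertex therefore has $2-l_{ij}-t_{ij}$ edges going right or down. Its degree is $2$, so
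\begin{equation}\label{eq:corner}
t'_{ij}+l'_{i,j+1}=l_{ij}+t_{ij}.
\end{equation}
The left side equals $(h'_{i,j+1}+l'_{i,j+1})-(h'_{ij}+l'_{ij})$. Hence $h'+l'$ satisfies the recursion~\eqref{eq:h1} that defines $h$.
\end{proof}

\begin{Prop}\label{prop:increase}
If $f'$ has a drifter with label $p$, then $f$ has a drifter with label at most $p-1$. If $f$ and $f'$ have only one drifter each, this label equals $p-1$.
\end{Prop}

\begin{proof}
By construction, no drifter of $f'$ meets $\mathcal L^N$. So the given drifter is at $[i+1,j+1]$ for some $1\le i<j\le N$, and it is the translate of the right side of $\Wie([i,j])$. We drop the index $ij$. By Lemma~\ref{lem:evolution} and~\eqref{eq:deg2}--\eqref{eq:h2},
\[
p=h_{i+1,j+1}-1=h+1+l-r .
\]
By~\eqref{eq:deg1}, $r=t=0$ forces a drifter of $f$ at $[i,j+1]$. By~\eqref{eq:deg2}, $r=d=0$ forces one at $[i+1,j]$. In both cases its label is $h+l$.

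Suppose that $l=0$. Since the right side of $\Wie([i,j])$ is occupied, we have $r=0$ and $(t,d)\neq(1,1)$. Thus $f$ has a drifter with label $h=p-1$.

Suppose that $l=1$. The drifter at $[i,j]$ has label $h=p-2+r\le p-1$. It remains to exclude $r=0$ when $f$ and $f'$ have one drifter each. In that case $t=d=1$, as $f$ has no second drifter. But then~\eqref{eq:corner} gives a second drifter of $f'$ at $[i,j+1]$.
\end{proof}

\subsection{The upper bound and its sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
By Lemma~\ref{lem:range} and Proposition~\ref{prop:increase}, the labels in $\WL^m(f)$ lie between $m+1$ and $N$. So $\WL^N(f)$ has no drifter, and it is stable.

Now let $\lambda(w)\neq\emptyset$, and let $c$ be the length of its last column. We use Proposition~\ref{prop:known} throughout. Choose rearrangements $v,u^+,u$ of $w$ such that $\lambda(v)$ is $\lambda(w)$ without its last column, $\lambda(u^+)=(1^c)$ and $\lambda(u)=(1^{c-1})$. By the Pieri rule there is a TFPL $f^+$ with boundary $(u^+,v;w)$. It has excess $0$ and hence no drifter. So $f_0=\WL_u(f^+)$ has boundary $(u,v;w)$ and excess $1$. If $j$ is the position of the first one in $u$, then $f_0$ has a drifter at $[1,j]$ by construction. Its label is $1+u_1+\dots+u_{j-1}=1$.

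Put $f_n=\WL^n(f_0)$, and let $m$ be minimal such that $f_m$ is stable or has a drifter meeting $\mathcal R^N$. Then $f_0,\dots,f_m$ all have boundary $(u,v;w)$. If $f_m$ were stable, then $m\geq1$ and $f_{m-1}=\WR(f_m)=f_m$, contradicting minimality. So each of $f_0,\dots,f_m$ has exactly one drifter. The drifter of $f_m$ has label $m+1$ by Proposition~\ref{prop:increase}, and it meets some $R_b$.

The next gyration moves the zero $v_b$ and thereby adds a cell of $\lambda(w)$ to $\lambda(v)$. The only cell that can be added lies in the first row, so $v_b$ is the last zero of $v$. Hence $R_{b+1},\dots,R_N$ are isolated in $f_m$. The drifter is at $[b+1,N+1]$, and~\eqref{eq:h2} gives $h_{b+1,N+1}=h_{N+1,N+1}-1=N$. Therefore $m=N-1$, and $\WL^{N-1}(f_0)$ is not stable.

The statements about $\WR$ follow by reflection, which replaces $w$ by $w^*$.
\end{proof}

\section{A vertex model for TFPLs}\label{sec:model}

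Put $q^z=e^{\mathrm i\pi z/3}$ and $[z]=(q^z-q^{-z})/(q-q^{-1})$. Then $[2]=q+q^{-1}=1$ and
\[
[1+z]=[2-z]=[z]+[1-z],\qquad q^{\pm z}=[1-z]+q^{\pm1}[z].
\]
We abbreviate $\rho(z)=[z]/[1-z]$ and $g(z)=1+\rho(z)=[1+z]/[1-z]$. Fix $\ve\in\{0,1\}$. The value $1$ will correspond to all TFPLs and the value $0$ to the stable ones.

\subsection{Local operators}
Let $V$ have as basis three letters $\la<\lb<\lc$, so that tensor powers of $V$ are spanned by words in these letters. The \emph{admissible} multisets are $\la\lb,\la\lc,\lb\lc,\la\lb\lc$ and, if $\ve=1$, also $\lc\lc,\la\lc\lc,\lb\lc\lc$. For multisets $A,B$ let $\iota(A,B)$ be the number of pairs in $A\times B$ whose first letter is the larger one, minus the number of pairs whose first letter is the smaller one. For a word $\omega$ put $\iota(\omega)=\sum_{m<n}\iota(\omega_m,\omega_n)$. For admissible $A$ let $e_A=\sum_\omega q^{\iota(\omega)/2}\omega$, summed over the words of content $A$. For other $A$ let $e_A=0$.

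Define $U$ on $V^{\otimes2}$ and $Q$ on $V^{\otimes 3}$ by the same rule $\omega\mapsto q^{\iota(\omega)/2}e_A$, where $A$ is the content of $\omega$. A subscript will indicate the first tensor factor on which an operator acts. One has
\begin{equation}\label{eq:hecke}
U^2=U,\qquad U_1U_2U_1-U_1=U_2U_1U_2-U_2=Q,
\end{equation}
as is checked on words of length $3$ using $q+q^{-1}=1$. This is the Hecke algebra representation of the Perk--Schultz model~\cite{PS}. It follows from~\eqref{eq:hecke} that $\check R(z)=[1-z]+[z]U$ satisfies $\check R(z)\check R(-z)=[1-z][1+z]$ and the Yang--Baxter equation
\[
\check R_1(y)\check R_2(y+z)\check R_1(z)=\check R_2(z)\check R_1(y+z)\check R_2(y).
\]
We picture tensor factors as strands that run downwards and carry parameters. When a left strand $y$ crosses a right strand $y'$, we apply $\check R(y-y')$.

Let $\Lambda$ be the image of $U$. The $e_A$ with $A$ an admissible pair form a basis of $\Lambda$, and we write $A|B$ for $e_A\otimes e_B$. Define $X=U_3Q_1$ on $\Lambda\otimes\Lambda$. Since $Q(e_A\otimes t)=q^{\iota(A,t)/2}e_{A+t}$ for a letter $t$, we have
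\begin{equation}\label{eq:X}
X(A|B)=\sum q^{\frac12(\iota(t,r)+\iota(A,t)+\iota(C,d)+\iota(d,r))}\ C|D .
\end{equation}
Here the sum is over letters $t,r,d$ and admissible pairs $C,D$ such that $B=t+r$, $D=d+r$, and $A+t=C+d$ is admissible. In particular the matrix of $X$ is symmetric. We record two consequences of~\eqref{eq:X}.

\begin{enumerate}
\item[(X1)] Let $p\in\{\la,\lb\}$. On the span of the vectors $pp'|pp''$ with $p',p''\ne p$, the operator $X$ acts as $U$ does on the words $p'p''$. Indeed $r=p$ is forced, and the terms with $p$ cancel in the exponent. Hence $X^2=X$ on this span.
\item[(X2)] We have
\begin{align*}
X(\la\lc|\lb\lc)&=(q^{-1}+\ve)\,\la\lc|\lb\lc+\lb\lc|\la\lc+\ve q^{-3/2}\la\lb|\lc\lc+\ve q^{1/2}\lc\lc|\la\lb,\\
X(\lb\lc|\la\lc)&=\la\lc|\lb\lc+(q+\ve)\,\lb\lc|\la\lc+\ve q^{-1/2}\la\lb|\lc\lc+\ve q^{3/2}\lc\lc|\la\lb .
\end{align*}
So $\la\lc|\lb\lc$ and $\lb\lc|\la\lc$ have coefficients $-\ve q^{-1}$ and $-\ve$ in $(X-X^2)(\la\lc|\lb\lc)$.
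\end{enumerate}

Let $\pi\colon\Lambda\otimes\Lambda\to\mathbb C\la\oplus\mathbb C\lb$ apply $Q_1$, keep only the terms $e_{\la\lb\lc}\otimes p$ with $p\in\{\la,\lb\}$, and erase the factor $e_{\la\lb\lc}$. Its nonzero values on the basis are
\begin{equation}\label{eq:pi}
\pi(\la\lb|p\lc)=q^{-1/2}p,\qquad \pi(p\lc|\la\lb)=q^{1/2}p\qquad(p\in\{\la,\lb\}).
\end{equation}

We now apply the fusion procedure of~\cite{KRS}. A \emph{cable} with parameter $y$ is a pair of adjacent strands with parameters $(y,y+1)$ whose state lies in $\Lambda$.

\begin{Lemma}\label{lem:fusion}
The crossing of two cables with parameters $y$ and $y-z$ preserves $\Lambda\otimes\Lambda$ and acts on it as $[z][1+z]\,\Omega(z)$, where
\[
\Omega(z)=[1+z]\bigl([1-z]+[z]X\bigr)+[z][1-z](X-X^2).
\]
Consequently $\Omega$ satisfies the Yang--Baxter equation, and $\Omega(z)\Omega(-z)$ is a scalar, which is nonzero for generic $z$.
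\end{Lemma}

\begin{proof}
The crossing is $\check R_2(z-1)\check R_1(z)\check R_3(z)\check R_2(z+1)$. The space $\Lambda\otimes\Lambda$ is the image of the projection $E=U_1U_3=\check R_1(1)\check R_3(1)$. It is preserved because these two crossings can be pulled through the other four. Put $\alpha=[1-z]$, $\beta=[z]$, $\delta=\alpha+\beta$ and $T=(\alpha+\beta U_1)(\alpha+\beta U_3)$. On $\Lambda\otimes\Lambda$ the crossing equals $E(\delta-\alpha U_2)T(\delta U_2-\beta)E$. By~\eqref{eq:hecke} we have $ET=TE=\delta^2E$ and, on this space,
\[
EU_2E=X+1,\qquad EU_2U_1U_2E=EU_2U_3U_2E=2X+1 .
\]
So the crossing is
\[
-\beta\delta^3+(\delta^4+\alpha\beta\delta^2)(X+1)-\alpha\delta\bigl(\alpha^2(X+1)+2\alpha\beta(2X+1)+\beta^2(X+1)^2\bigr),
\]
which simplifies to $\beta\delta\bigl(\delta(\alpha+\beta X)+\alpha\beta(X-X^2)\bigr)$.
\end{proof}

We normalize the crossing as follows:
\[
K(z)=\frac{\Omega(1-z)}{[1-z][1+z]}=\rho(z)+X+\frac{\rho(z)}{g(z)}(X-X^2),\qquad K(0)=X .
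\]

\subsection{The partition function}
Let $x=(x_1,\dots,x_N)$ be real with $|x_j|<1/20$. Take cables named $L_1,\dots,L_N,R_1,\dots,R_N$, in this order, where $L_j$ has parameter $x_j+1$ and $R_i$ has parameter $x_i$. Bring them into the order $L_1,R_1,\dots,L_N,R_N$ by crossing $L_j$ with $R_i$ once for all $i<j$, using the operator $K(x_i-x_j)$. Then apply $\pi^{\otimes N}$. Call the resulting linear map $Z_\ve(x)$. We encode binary letters by
\[
\begin{array}{c|ccc}
&\text{top of }L_j&\text{top of }R_i&\text{output of }\pi\\\hline
0&\la\lb&\lb\lc&\lb\\
1&\la\lc&\la\lb&\la
\end{array}
\]
and write $Z_\ve(x)_{u,v}^\sigma$ for the coefficient of $\sigma$ in the image of $u\otimes v$. Weights on trivalent graphs like those in the next proof are familiar from~\cite{MOY}.

\begin{Prop}\label{prop:count}
For words $u,v,\sigma$ of length $N$ with $k$ zeros,
\begin{align*}
\sum_wM_{\sigma,w}\,s_{u,v}^w&=q^{k-N/2}Z_0(0)_{u,v}^\sigma,\\
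\sum_wM_{\sigma,w}\,t_{u,v}^w&=q^{k-N/2}\sum_{v^+:\,v\tov v^+}Z_1(0)_{u,v^+}^\sigma .
\end{align*}
\end{Prop}

\begin{proof}
\emph{Configurations.} Draw each operator~\eqref{eq:X} from top to bottom with four trivalent nodes: $B$ splits into $(t,r)$, then $(A,t)$ merge, the triple splits into $(C,d)$, and $(d,r)$ merge into $D$. For $\pi$ only the first two nodes occur. Then $Z_\ve(0)_{u,v^+}^\sigma$ is a sum over labellings of a plane trivalent graph in a horizontal strip.

Contracting the edges that carry pairs turns this graph into $G^N-\mathcal R^N$. The crossing of $L_j$ and $R_i$ becomes the odd cell $[i,j]$, with upper corners $A,B$, lower corners $C,D$, top, right and bottom sides $t,r,d$, and the triple as left side. The $i$-th map $\pi$ becomes the cell $[i,i]$. The cable $L_j$ enters at the vertex $L_j$, and the cable $R_i$ enters at the left neighbour $S_i$ of the vertex $R_i$.

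Call an edge of the trivalent graph occupied if its label contains exactly one of $\la,\lb$. Direct it downwards for $\la$ and upwards for $\lb$. As letters are conserved, the occupied edges form disjoint directed paths and cycles. A pair with $n$ letters $\lc$ meets $2-n$ occupied edges at a node with two single letters, and $n$ occupied edges at a node with a letter and a triple. An inner pair has one node of each kind, so its vertex in the grid has degree $2$. Conversely, the occupation and direction of a grid edge determine its label. If a vertex has one incoming and one outgoing edge, then its two nodes determine the same admissible pair.

The labellings therefore correspond bijectively to directed subgraphs of $G^N-\mathcal R^N$ with the following properties. The vertex $L_j$ is isolated if $u_j=0$ and starts a path if $u_j=1$. A path ends at $S_i$ if $v_i^+=0$. All other vertices have one incoming and one outgoing edge. The occupied external edges are those at the $B_i$, and they point down exactly if $\sigma_i=1$. Finally, drifters carry $\la\lc\lc$ or $\lb\lc\lc$, so they are forbidden if $\ve=0$.

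To restore $\mathcal R^N$, each $S_i$ with $v_i^+=0$ has to be joined to $R_i$ or, by a drifter, to $R_{i-1}$. The right boundary $v$ can be obtained in this way exactly if $v\tov v^+$, and then in only one way. No drifter is added exactly if $v=v^+$. The directions exclude paths with both ends in $\mathcal L^N$ or both ends in $\mathcal R^N$. Conversely, in a TFPL no $S_i$ is adjacent to both $R_{i-1}$ and $R_i$. Hence the right-hand sides are sums over the stable (\emph{resp.} all) TFPLs with left and right boundaries $u,v$, in which the cycles and the paths belonging to arches are directed so that the external edges spell $\sigma$.

\emph{Weights.} A node at which $(A_1,A_2)$ merge or split off contributes $q^{\iota(A_1,A_2)/2}$. Let $n_A$ be the number of letters $\lc$ in $A$. The pairs of letters involving $\lc$ contribute $n_{A_1}|A_2|-|A_1|n_{A_2}$ to $\iota(A_1,A_2)$. This adds up to $n_A-n_B+n_C-n_D$ for a crossing and to $n_A-n_B$ for $\pi$. The total telescopes along the cables to $(N-k)-k$, giving the factor $q^{N/2-k}$.

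The pairs $\{\la,\lb\}$ contribute $+1$ when a path in the strip makes a clockwise half-turn, $-1$ for a counterclockwise one, and nothing otherwise. So a cycle has weight $q+q^{-1}=1$ after summing over its two directions. A path between the top and the bottom of the strip has weight $1$. A path from $\mathcal L^N$ to $\mathcal R^N$ has weight $q^{-1/2}$. An arch has weight $q^{1/2}$ if it is directed to the right and $q^{-1/2}$ otherwise. There are $N$ endpoints at the top and $N$ at the bottom, so the last two kinds of paths are equally many. The product of these weights is thus $q^{-p}$, where $p$ arches are directed to the left. This is $M_{\sigma,w}$.
\end{proof}

\subsection{The exchange relation}
Fix $i<N$ and put $z=x_i-x_{i+1}$, $\rho=\rho(z)$, $g=g(z)$. From now on a prime on a function of $x$ means that $x_i$ and $x_{i+1}$ are exchanged. Let $\xi=1+q\rho=q^z/[1-z]$ and
\[
\mathsf m=\begin{pmatrix}\xi&\rho\\ \rho&\bar\xi\end{pmatrix},\qquad \det\mathsf m=\xi\bar\xi-\rho^2=g .
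\]
We define two operators on binary words, acting on the letters in positions $i,i+1$. In the basis $00,01,10,11$ they are the block diagonal matrices
\[
\sL_\ve=\operatorname{diag}(1,\bar{\mathsf m},g^\ve),\qquad \sR_\ve=\operatorname{diag}(g^\ve,\mathsf m,1).
\]

\begin{Prop}\label{prop:exchange}
On the span of the vectors $u\otimes v$ we have
\begin{equation}\label{eq:exchange}
Z_\ve'\,(\sL_\ve\otimes\sR_\ve)=g^\ve\,\sR_0\,Z_\ve .
\end{equation}
\end{Prop}

\begin{proof}
By continuity we may take $z$ generic. Let $\hat\Omega=\Omega(z)/([1-z][1+z])$. By (X1), $\hat\Omega$ acts as $\sL_\ve$ on the boundary states of $L_i,L_{i+1}$ and as $\sR_\ve$ on those of $R_i,R_{i+1}$. By the Yang--Baxter equation, these two crossings can be pulled down through $R_1,\dots,R_{i-1}$ and through $L_N,\dots,L_{i+2}$, respectively. It is therefore enough to take $N=2$ and to prove $Z_\ve'(\hat\Omega\otimes\hat\Omega)=g^\ve\sR_0Z_\ve$ on the whole of $\Lambda^{\otimes4}$.

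We first show that the left side has the form $\mathsf B Z_\ve$ for some operator $\mathsf B$. With subscripts counting cables,
\[
\Theta=\Omega_2(1+z)\Omega_1(z)\Omega_3(z)\Omega_2(z-1)
\]
is a multiple of the crossing of the block $L_1R_1$ with the block $L_2R_2$. The four strands of the $j$-th block have parameters $x_j+1,x_j+2,x_j,x_j+1$, and on $\Lambda\otimes\Lambda$ the map $Q_1=\check R_1(1)\check R_2(2)$ consists of crossings inside the block. The Yang--Baxter equation gives $(Q_1\otimes Q_1)\Theta=\tilde\Theta(Q_1\otimes Q_1)$, where $\tilde\Theta$ is a multiple of a product of crossings and thus preserves content. Every admissible triple contains $\lc$. So $\pi\otimes\pi$ records precisely the part of the output of $Q_1\otimes Q_1$ with two letters $\lc$. Hence $(\pi\otimes\pi)\Theta$ factors through $\pi\otimes\pi$. Multiplying on the right by $\Omega_2(1-z)$ and using Lemma~\ref{lem:fusion}, we obtain $\mathsf B$.

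It remains to identify $\mathsf B$. By (X1), (X2) and~\eqref{eq:pi}, the map $Z_\ve$ acts as follows, with output words in bold:
\begin{gather*}
00\otimes00\mapsto q^{-1}\mathbf{00},\qquad 11\otimes11\mapsto q\,\mathbf{11},\\
10\otimes01\mapsto\xi\,\mathbf{10},\qquad 01\otimes10\mapsto\bar\xi\,\mathbf{10},\qquad 10\otimes10\mapsto\rho\,\mathbf{10},\\
01\otimes01\mapsto g^{-\ve}\mathbf{01}+(\rho+\ve+q^{-1}g^{-\ve})\,\mathbf{10}.
\end{gather*}
For $Z_\ve'$ one replaces $\rho,g,\xi,\bar\xi$ by $-\rho/g,1/g,\bar\xi/g,\xi/g$. The two sides of~\eqref{eq:exchange} clearly agree on $00\otimes00$ and $11\otimes11$. Using $\xi\bar\xi=g+\rho^2$ and $g^\ve=1+\ve\rho$, one finds that both sides map
\begin{align*}
10\otimes10&\mapsto g^\ve\rho^2\,\mathbf{01}+g^\ve\rho\bar\xi\,\mathbf{10},\\
01\otimes01&\mapsto g^\ve\xi\bar\xi\,\mathbf{01}+\bigl(\rho+\xi\bar\xi(\ve+q^{-1}g^\ve)\bigr)\mathbf{10}.
\end{align*}
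The images of these four vectors under $Z_\ve$ form a basis. So $\mathsf B=g^\ve\sR_0$.
\end{proof}

Let $o=0^k1^{N-k}$ and $g_{ij}=g(x_i-x_j)$.

\begin{Prop}\label{prop:frozen}
We have $Z_\ve(x)_{u,v}^o=\delta_{u,o}\,\delta_{v,o}\ q^{N/2-k}\prod_{i\le k<j}g_{ij}^{-\ve}$.
\end{Prop}

\begin{proof}
We show by induction on $N$ that in a nonzero term $u=v=o$ and every cable carries a single pair along its whole length. Crossings conserve letters. Followed upwards, $R_1$ crosses $L_2,\dots,L_N$, and above its crossing each of these cables carries $\la\lb$ or $\la\lc$.

Let $k\ge1$. By~\eqref{eq:pi}, $u_1=0$ and $R_1$ ends with $\lb\lc$. A pair contains $\la$ at most once, so $R_1$ never carries $\la$, and each $L_j$ still carries $\la$ below the crossing. The induction hypothesis now applies to the cables other than $L_1,R_1$. So below the crossing $L_j$ carries $\la\lb$ for $j\le k$ and $\la\lc$ for $j>k$. Going upwards, $R_1$ can change only from $\lb\lc$ to $\lc\lc$, at some $j>k$. It would then keep $\lc\lc$ up to the top, which is impossible.

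Let $k=0$. Counting the letters $\la$ and then the letters $\lc$ gives $v=u=1^N$. By~\eqref{eq:pi}, $R_1$ ends with $\la\lb$. All cables carry $\la$ everywhere and no $L_j$ brings a $\lb$. So $R_1$ carries $\la\lb$ throughout, and induction applies again.

By (X1) and (X2), the crossing of $L_j$ and $R_i$ has weight $g_{ij}^{-\ve}$ if $i\le k<j$, and weight $1$ otherwise. The maps $\pi$ contribute $q^{N/2-k}$.
\end{proof}

From now on $Z_\ve$ denotes the matrix $(Z_\ve(x)_{u,v}^\sigma)$ restricted to words with $k$ zeros, with rows indexed by $\sigma$.

\begin{Lemma}\label{lem:unique}
A continuous matrix function of $x$ that satisfies~\eqref{eq:exchange} for all $i$ and has the same row $o$ as $Z_\ve$ is equal to $Z_\ve$.
\end{Lemma}

\begin{proof}
If $x_i\ne x_{i+1}$, then $\rho\ne0$. The row $\cdots01\cdots$ of~\eqref{eq:exchange} then expresses the row $\cdots10\cdots$ of a solution through its row $\cdots01\cdots$. Conclude by induction on $|\lambda(\sigma)|$ and by continuity.
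\end{proof}

\section{Enumeration of TFPLs}\label{sec:solve}

\subsection{Solutions of the exchange relation}
Put $b(y)=-[y]/[1+y]$ and, for $1\le j\le N$,
\begin{gather*}
\psi_j(y)=\frac{q^{y-x_j}}{[y-x_j]}\prod_{p<j}\frac1{b(y-x_p)},\qquad
\phi_j(y)=\frac{q^{x_j-y}}{[1+y-x_j]}\prod_{p<j}b(y-x_p),\\
\tilde\phi_j(y)=\frac{q^{y-x_j}}{[1-y+x_j]}\prod_{p<j}\frac{-[y-x_p]}{[1-y+x_p]}.
\end{gather*}
For $j\ne i,i+1$ these functions are symmetric in $x_i,x_{i+1}$. The others satisfy
\begin{equation}\label{eq:one}
\begin{gathered}
(\psi_i',\psi_{i+1}')=(\psi_i,\psi_{i+1})\,\mathsf m,\qquad
(\phi_i',\phi_{i+1}')\,\mathsf m=(\phi_i,\phi_{i+1}),\\
(\tilde\phi_i',\tilde\phi_{i+1}')\,\bar{\mathsf m}=g\,(\tilde\phi_i,\tilde\phi_{i+1}).
\end{gathered}
\end{equation}
Indeed, put $s=y-x_i$ and clear denominators. Each of the first two relations becomes the pair of trigonometric identities
\[
[s+z]=[1-z][s]+[z][1+s],\qquad [1+s]=[1-z][1+s+z]+[z][s+z],
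\]
and the third becomes the same pair at $(-s,-z)$.

Let $\Phi$ and $\tilde\Phi$ be the row vectors whose entries are the $k\times k$ determinants $\Phi_v=\det(\phi_{v(n)}(y_m))$ and $\tilde\Phi_u=\det(\tilde\phi_{u(n)}(y_m))$. Since $\det\mathsf m=g$, it follows from~\eqref{eq:one} that
\begin{equation}\label{eq:det}
\Phi'\,\sR_1=\Phi,\qquad \tilde\Phi'\,\sL_1=g\,\tilde\Phi .
\end{equation}
Both $\phi_j$ and $\tilde\phi_j$ vanish at $x_1,\dots,x_{j-1}$. So at $(y_1,\dots,y_k)=(x_1,\dots,x_k)$ we have
\begin{equation}\label{eq:detvalue}
\Phi_v=\delta_{v,o}\prod_{m<n\le k}b(x_n-x_m),\qquad
\tilde\Phi_u=\delta_{u,o}\prod_{m<n\le k}\frac{[x_m-x_n]}{[1+x_m-x_n]}.
\end{equation}

Let $\kappa$ be the derivative of $[y]$ at $0$. For an antisymmetric function $F(y_1,\dots,y_k)$ that is holomorphic for $|y_m|<1/5$, let $I(F)$ be the column vector with entries
\[
I_\sigma(F)=\oint F\prod_{m<n}[1+y_m-y_n]\prod_{m=1}^k\psi_{\sigma(m)}(y_m)\frac{\kappa\,dy_m}{2\pi\mathrm i}.
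\]
All contours are the circle of radius $1/10$ about $0$. Define $I'(F)$ in the same way with $\psi'$ in place of $\psi$.

\begin{Lemma}\label{lem:integral}
We have $I'(F)=\sR_0\,I(F)$. If the $x_j$ are distinct, then
\[
I_o(F)=F(x_1,\dots,x_k)\prod_{m<n\le k}\frac{[1+x_m-x_n]}{b(x_n-x_m)}.
\]
\end{Lemma}

\begin{proof}
The first claim follows from~\eqref{eq:one}, except in the rows where $\sigma(m)=i$ and $\sigma(m+1)=i+1$ for some $m$. There, put $s_1=y_m-x_i$ and $s_2=y_{m+1}-x_i$. The difference $\psi_i(y_m)\psi_{i+1}(y_{m+1})-\psi'_i(y_m)\psi'_{i+1}(y_{m+1})$ is a symmetric function of $y_m,y_{m+1}$ times
\[
[s_1+z][1+s_2]-[s_1][1+s_2+z]=[z][1+y_{m+1}-y_m].
\]
The integrand of $I_\sigma(F)-I_\sigma'(F)$ is therefore antisymmetric in $y_m,y_{m+1}$, and its integral vanishes.

For the second claim, integrate over $y_1,y_2,\dots$ in turn. The function $\psi_n$ has simple poles at $x_1,\dots,x_n$. Once $y_m=x_m$ for all $m<n$, the antisymmetry of $F$ cancels all of them except $x_n$.
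\end{proof}

Finally, let $\mu=\prod_{m=1}^k\prod_{j=1}^Ng(y_m-x_j)^{-1}$. It is symmetric in the $y_m$ and in the $x_j$. As $g(z)g(-z)=1$, its value at $(x_1,\dots,x_k)$ is $\prod_{i\le k<j}g_{ij}^{-1}$.

\subsection{The explicit formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We claim that
\begin{equation}\label{eq:Z1}
(Z_1)_{u,v}^\sigma=q^{N/2-k}\,I_\sigma\Bigl(\frac{\mu\,\tilde\Phi_u\Phi_v}{\prod_{m<n}[y_m-y_n]}\Bigr).
\end{equation}
The argument of $I_\sigma$ is holomorphic and antisymmetric. By~\eqref{eq:det} and Lemma~\ref{lem:integral}, the right side satisfies~\eqref{eq:exchange} with $\ve=1$. By~\eqref{eq:detvalue} and Lemma~\ref{lem:integral}, its row $o$ is the one in Proposition~\ref{prop:frozen}. So~\eqref{eq:Z1} follows from Lemma~\ref{lem:unique}.

Now set $x=0$ and substitute $Y_m=b(y_m)$. For $Y=b(y)$ we have
\[
\frac{\kappa\,dy}{[y][1+y]}=\frac{dY}Y,\qquad \frac1{g(y)}=1+Y,\qquad
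\tilde\phi_j(y)=\frac{1+q^{-1}Y}{1+Y}\Bigl(\frac Y{1+Y}\Bigr)^{j-1},
\]
and moreover
\[
\frac{[y_m-y_n]}{[1+y_m][1+y_n]}=Y_n-Y_m,\qquad
\frac{[1+y_m-y_n]}{[1+y_m][1+y_n]}=1+Y_n+Y_mY_n .
\]
In particular, for every symmetric holomorphic $\nu$ we get, at $x=0$,
\begin{equation}\label{eq:homog}
I_\sigma(\nu\,\Phi_v)=[Y^{\sigma-1}]\ \det\bigl(Y_m^{v(n)-1}\bigr)\ \nu\prod_{m<n}[1+y_m-y_n].
\end{equation}
We insert this into~\eqref{eq:Z1}, and use the bialternant formula for Schur polynomials together with $\tilde Y_n-\tilde Y_m=(Y_n-Y_m)/((1+Y_m)(1+Y_n))$. The result is
\[
q^{k-N/2}Z_1(0)_{u,v}^\sigma=\Bigl\langle s_{\lambda(u)}(\tilde Y)\,s_{\lambda(v)}(Y)\prod_m(1+Y_m)^{N-k}(1+q^{-1}Y_m)\Bigr\rangle_\sigma .
\]
By the Pieri rule,
\begin{equation}\label{eq:pieri}
\sum_{v^+:\,v\tov v^+}\det\bigl(Y_m^{v^+(n)-1}\bigr)\equiv\det\bigl(Y_m^{v(n)-1}\bigr)\prod_m(1+Y_m)
\end{equation}
modulo the ideal $(Y_1^N,\dots,Y_k^N)$, on which $[Y^{\sigma-1}]$ vanishes. Proposition~\ref{prop:count} now gives the theorem.
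\end{proof}

\subsection{The reduction to stable TFPLs}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For real $\theta$ define a square matrix $G=G^\theta(x)$ by
\[
G^\theta_{\tau,v}=I_\tau\Bigl(\Phi_v\ \mu^\theta\prod_{m\ne n}[1+y_m-y_n]^{-1/2}\Bigr),
\]
with the branches that equal $1$ at $x=y=0$. By~\eqref{eq:det}, \eqref{eq:detvalue} and Lemma~\ref{lem:integral},
\[
G'\,\sR_1=\sR_0\,G,\qquad G_{o,v}=\delta_{v,o}\prod_{i<j\le k}g_{ij}^{1/2}\prod_{i\le k<j}g_{ij}^{-\theta}.
\]
Let $H_{\tau,u}(x)$ be the complex conjugate of $G^{1/2-\theta}_{\tau^*,u^*}(-x_N,\dots,-x_1)$, where this $G$ is formed for words with $N-k$ zeros. The map $*$ exchanges $00$ and $11$ and fixes $01$ and $10$. Together with the conjugation and the substitution for $x$, it turns $\sR_\ve$ in positions $N-i,N-i+1$ into $\sL_\ve$ in positions $i,i+1$. Hence
\[
H'\,\sL_1=\sL_0\,H,\qquad H_{o,u}=\delta_{u,o}\prod_{k<i<j}g_{ij}^{1/2}\prod_{i\le k<j}g_{ij}^{\theta-1/2}.
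\]
The scalar $\zeta=\prod_{i<j}g_{ij}^{-1/2}$ satisfies $\zeta'=g\zeta$. For $J=\zeta\,Z_0\,(H\otimes G)$, Proposition~\ref{prop:exchange} with $\ve=0$ therefore yields
\[
J'(\sL_1\otimes\sR_1)=g\zeta\,Z_0'\,(\sL_0\otimes\sR_0)(H\otimes G)=g\,\sR_0\,J .
\]
By Proposition~\ref{prop:frozen}, $J$ and $Z_1$ have the same row $o$. Thus $Z_1=J$ by Lemma~\ref{lem:unique}.

Set $x=0$, so that $\zeta=1$. By~\eqref{eq:homog}, $G^\theta_{\tau,v}$ is the coefficient $\gamma_{v,\tau}$ of~\eqref{eq:gamma} with the exponent $(k+1)/2$ replaced by $N\theta$. Choose $N\theta=(k-1)/2$. Then $N(1/2-\theta)=(N-k+1)/2$, so $H_{\tau,u}=\gamma_{u^*,\tau^*}$. By~\eqref{eq:pieri}, the sum of $G_{\tau,v^+}$ over all $v^+$ with $v\tov v^+$ is $\gamma_{v,\tau}$. We sum $Z_1=Z_0(H\otimes G)$ over these $v^+$, apply Proposition~\ref{prop:count} to both sides, and cancel the invertible matrix $M$. This gives the theorem.
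\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Small excess}
Modulo terms of degree at least $3$, the series that multiplies the determinant in~\eqref{eq:gamma} is $\prod_m(1+Y_m)^m$. So if $\lambda(\tau)/\lambda(\sigma)$ has at most two cells, then $\gamma_{\sigma,\tau}=\det\binom{m}{\tau(m)-\sigma(n)}$. This equals $m$ or $\binom m2$ if the $m$-th zero moves by one or two steps. If the $m$-th and $n$-th zeros move, with $m<n$, it equals $\binom{m+1}2$ when they are adjacent in $\sigma$ and $mn$ otherwise. In excess at most $2$, Theorem~\ref{thm:stable} is thus the relation of~\cite{Beil}. (The list of coefficients in the arXiv version of that paper has $m(n-1)$ for $mn$, apparently a misprint.) From three cells on, the coefficients need not be integers; for instance $\gamma_{0011,1010}=1/2$.

\subsection{A family of linear relations}
The equality of the values at $z=0$ and $z=1$ in the next statement is~\cite[Proposition~4.1]{BFN}.

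\begin{Prop}
For all $u,v,w$, the following sum does not depend on $z$:
\[
\sum_{u\toh u^+}\ \sum_{v\tov v^+}z^{|\lambda(u^+)/\lambda(u)|}\,(1-z)^{|\lambda(v^+)/\lambda(v)|}\ t_{u^+,v^+}^w .
\]
\end{Prop}

\begin{proof}
In Theorem~\ref{thm:formula}, a diagram with more than $N-k$ columns in place of $\lambda(u)$ or $\lambda(v)$ makes the bracket vanish, since the series then lies in $(Y_1^N,\dots,Y_k^N)$. By the Pieri rules, the summation therefore multiplies the argument of the bracket by $\prod_m(1+(1-z)Y_m)/(1-z\tilde Y_m)=\prod_m(1+Y_m)$.
\end{proof}

\subsection{Zinn-Justin's conjecture}
A \emph{Dyck word} is a word in which every position lies on an arch. For a Dyck word $w$ of length $2k\ge4$, let $w^\circ$ be $w$ without its first and last letter. Let $\chi(p)=0,1,-1$ for $p\equiv0,1,2\pmod 3$, and put
\[
\mathbf P_{\sigma,w}=\prod_{(i,j)\text{ arch of }w}\chi\Bigl(\#\{m:i\le\sigma(m)<j\}-\frac{j-i-1}2\Bigr).
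\]
This is the change of basis of~\cite[Appendix~A]{DFZJ}; see also~\cite[Theorem~2.17]{Romik}. The next statement is~\cite[Conjecture~1]{ZJ}, where the diagrams $\lambda(u^*)$ and $\lambda(v)$ are called $\sigma$ and $\tau$. The passage from $M$ to $\mathbf P$ in its proof parallels the comparison with the spin basis in~\cite[Appendix~B]{DFZJ}.

\begin{Thm}\label{thm:ZJ}
For Dyck words $u,v,\sigma$ of length $2k\geq4$, and with $w$ running over all such words,
\[
\sum_w\mathbf P_{\sigma,w}\,t_{u^\circ,v^\circ}^{w^\circ}=\Bigl\langle s_{\lambda(u)}(\tilde Y)\,s_{\lambda(v)}(Y)\prod_{m=1}^k(1+Y_m)^{k-1}\Bigr\rangle_\sigma .
\]
\end{Thm}

\begin{proof}
Both sides are defined for all weakly increasing integer sequences $\sigma(1),\dots,\sigma(k)$ with $0\le\sigma(m)\le2m-1$. We prove the identity for these by induction on $\sum_m\sigma(m)$.

Suppose first that $\sigma(1)=0$. Then the right side vanishes. If $\mathbf P_{\sigma,w}\ne0$, induction on $j-i$ shows that each arch $(i,j)$ has at least $(j-i+1)/2$ entries $\sigma(m)$ with $i\le\sigma(m)<j$. All $k$ entries would then be positive. So the left side vanishes too.

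Suppose next that $\sigma(m)=\sigma(m+1)=p\ge1$, with $m$ minimal. We claim that on either side the three values obtained by putting $(p,p)$, $(p-1,p)$ and $(p-1,p-1)$ in these two places add up to zero. On the left, only the factor of the arch with endpoint $p$ changes, and it runs through three consecutive values of $\chi$. On the right, we extract coefficients from $1+Y_{m+1}+Y_mY_{m+1}$ times a series that is antisymmetric in $Y_m,Y_{m+1}$. If $c_j$ is the coefficient of $Y_m^{j-1}Y_{m+1}^j$ in that series, the three values are $-c_{p-1}$, $c_{p-1}+c_{p-2}$ and $-c_{p-2}$. This proves the claim, and the induction hypothesis applies.

In the remaining case $\sigma$ is a Dyck word. For $S\subseteq\{1,\dots,k\}$ let $\sigma_S$ arise by lowering the entries $\sigma(m)$, $m\in S$, by one. By induction it suffices to compare the two sides after summing over all $\sigma_S$ with weights $q^{-|S|}$. On the right this inserts $\prod_m(1+q^{-1}Y_m)$ into the bracket. Since $\sigma(1)=1$, we may set $Y_1=0$. We obtain the right side of Theorem~\ref{thm:formula} for the words $u^\circ,v^\circ,\sigma^\circ$, which have length $2k-2$ and $k-1$ zeros. By the triangularity of $M$, only words $w^\circ$ with $w$ a Dyck word contribute there, and $M_{\sigma^\circ,w^\circ}=M_{\sigma,w}$. It remains to show that
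\[
\sum_Sq^{-|S|}\,\mathbf P_{\sigma_S,w}=M_{\sigma,w}.
\]
Write $\chi(p)=\sum_{\eta=\pm1}\eta\,q^{2\eta p}/(q^2-q^{-2})$, with one sign $\eta$ for each arch. Lowering an entry multiplies a term by $q^{-2\eta}$ if the entry is the left end of the arch with sign $\eta$, and by $q^{2\eta}$ if it is the right end. The sum over $S$ thus produces a factor $1+q^{-3}=0$ or $1+q$ for each entry. A term survives only if every arch has at most one, and hence exactly one, zero of $\sigma$ at its ends, with $\eta=-1$ if it is the left end and $\eta=1$ if it is the right end. The argument of $\chi$ is then $1$ or $0$, respectively. As $(1+q)/(q^2-q^{-2})=q^{-1}$, the arch contributes $-q^{-3}=1$ in the first case and $q^{-1}$ in the second. The product is $M_{\sigma,w}$.
\end{proof}

Zinn-Justin showed in~\cite{ZJ} that this formula implies the Razumov--Stroganov correspondence, which was first proven by Cantini and Sportiello~\cite{CS}. Their theorem has not been used above.

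\end{document}
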